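\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}

\def\Zplus{\mathbb Z_{\geq 0}}
\def\cO{\mathcal O}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\pagestyle{plain}

\title{Standard monomials and the differential ideal of the Wronskian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levi described the differential ideals $[y^p]$ and $[uv]$ by giving a basis of the quotient and a sharp weight criterion for membership. In 1950, Ritt proposed the study of the differential ideal generated by the Wronskian. Over any field of characteristic zero, we prove the analogues of both of Levi's results for the Wronskian of arbitrary order and for all of its powers. We also determine, up to a factor depending only on the order, the least power of each generalized Wronskian that lies in the ideal of the Wronskian.
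\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic zero, and let $R=K\{y_1,\dots,y_n\}$ be the ring of differential polynomials with one derivation $\partial$. We use normalized derivatives, so that
$$R=K[y_i^{(k)}|\ 1\leq i\leq n,\ k\in\Zplus],\qquad y_i^{(k)}=\frac1{k!}\partial^k y_i .$$
The variable $y_i^{(k)}$ has degree $1$ and weight $k$. For $f\in R$, let $[f]$ be the ideal generated by all derivatives of $f$. The model for the study of these ideals is the following theorem of Levi \cite{Le}.

\begin{thm} (Levi) \label{thm:levi}
\begin{enumerate}
\item For $p\geq2$, the ring $K\{y\}/[y^p]$ has a basis consisting of the monomials $y^{(k_1)}\cdots y^{(k_j)}$ with
\begin{equation}\label{eqn:levi}
0\leq k_1\leq\cdots\leq k_j,\qquad k_{i+p-1}-k_i\geq2\quad\text{for } 1\leq i\leq j-p+1 .
\end{equation}
The least weight of a monomial of degree $j$ outside $[y^p]$ is $\sum_{i=0}^{j-1}2\lfloor i/(p-1)\rfloor$.
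\item The ring $K\{u,v\}/[uv]$ has a basis consisting of the monomials $u^{(k_1)}\cdots u^{(k_r)}v^{(l_1)}\cdots v^{(l_s)}$ with all $l_i\geq r$. The least weight of a monomial of bidegree $(r,s)$ outside $[uv]$ is $rs$.
\end{enumerate}
\end{thm}

Products of more than two indeterminates are treated in \cite{HMOO,P}, and the connection of (1) with arc spaces and the Rogers--Ramanujan identities is explained in \cite{BMS}.

\subsection{Ritt's question}
From now on $n\geq2$. Let
$$W=\det\big(y_i^{(j-1)}\big)_{1\leq i,j\leq n},\qquad \theta_k=\frac1{k!}\partial^kW .$$
Up to a nonzero constant, $W$ is the Wronskian of $y_1,\dots,y_n$. In the questions for investigation which close his book \cite{R}, Ritt proposed the study of the ideals generated by particular differential expressions, among them the Wronskian. The zeros of $[W]$ in differential fields are the tuples which are linearly dependent over the constants. However, $[W]$ is far from being radical, so this says little about the ideal itself.

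The question was taken up by Mead and McLemore \cite{MM} for $n=2$, and by Mead \cite{M} for general $n$. These papers give a membership test for an auxiliary algebraic ideal, and apply it to $[W]$. To our knowledge, neither a basis of $R/[W]$ nor a sharp weight criterion has been found for general $n$. The purpose of this paper is to provide both.

\subsection{Standard monomial theory}
For $1\leq u_1<\cdots<u_r\leq n$ and $0\leq a_1<\cdots<a_r$, let
$$(u_1,\dots,u_r|a_1,\dots,a_r)=\det\big(y_{u_i}^{(a_j)}\big).$$
These minors are partially ordered as follows: $(u_1,\dots,u_r|a_1,\dots,a_r)\leq(v_1,\dots,v_s|b_1,\dots,b_s)$ if $r\geq s$, and $u_i\leq v_i$, $a_i\leq b_i$ for all $i\leq s$. A product of pairwise comparable minors is a {\it standard monomial}. The standard monomials form a basis of $R$; see \cite{DRS} or Chapter 4 of \cite{BV}.

All partitions in this paper have at most $n$ parts. The minors of size $n$ are the {\it generalized Wronskians}
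$$W_\mu=(1,\dots,n|\,\mu_n,\ \mu_{n-1}+1,\dots,\ \mu_1+n-1),$$
indexed by partitions $\mu$. We have $W_\emptyset=W$, and $W_\mu\leq W_\nu$ if and only if $\mu\subseteq\nu$. By a {\it tail} we mean a standard monomial, possibly equal to $1$, whose factors have size less than $n$. Every standard monomial has a unique expression
\begin{equation}\label{eqn:standard}
W_{\mu^1}W_{\mu^2}\cdots W_{\mu^d}\,T,\qquad \mu^1\subseteq\mu^2\subseteq\cdots\subseteq\mu^d,
\end{equation}
where $d\geq0$ and $T$ is a tail. We put $\mu^0=\emptyset$.

\begin{defn}\label{def:reduced}
Suppose that $\mu^0,\mu^1,\dots,\mu^d$ are distinct. For $1\leq s\leq d$, let $t_s$ and $b_s$ be the smallest and the largest index $j$ such that $\mu^s_j>\mu^{s-1}_j$, and let $t_{d+1}=1$. The standard monomial \eqref{eqn:standard} is called reduced if in addition
$$b_s>t_{s+1}\qquad\text{for all } 1\leq s\leq d.$$
\end{defn}

The group $GL_n(K)$ acts on $R$ by linear substitutions of $y_1,\dots,y_n$, and it preserves each ideal $[W^p]$. We say that $f\in R$ has {\it type} $\lambda$ if it lies in the isotypic component of highest weight $\lambda$. The type plays the role of the degree in Theorem \ref{thm:levi}. Given a partition $\lambda$, let $g_1\leq g_2\leq\cdots$ be the numbers
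\begin{equation}\label{eqn:g}
\lambda_i-\lambda_n+n-i+c,\qquad 1\leq i<n,\quad c\in\Zplus,
\end{equation}
listed with multiplicity. For $p\geq1$, form a list consisting of the numbers $g_s+s$ for $s\geq1$, together with $p-1$ copies of each of $0,2,4,\dots$. Define
$$\omega_p(\lambda)=\sum_{i=1}^n(i-1)\lambda_i+(\text{the sum of the $\lambda_n$ smallest terms of this list}).$$

We can now state the main theorem.

\begin{thm}\label{thm:main}
Let $n\geq2$ and $p\geq1$.
\begin{enumerate}
\item The elements $\theta_0,\theta_1,\dots$ are algebraically independent, and the reduced standard monomials form a basis of $R$ as a module over $K[\theta_0,\theta_1,\dots]$.
\item The reduced standard monomials form a $K$-basis of $R/[W]$. For $p\geq2$, the products $\theta_{k_1}\cdots\theta_{k_j}M$, where $k_1,\dots,k_j$ satisfy \eqref{eqn:levi} and $M$ is a reduced standard monomial, form a $K$-basis of $R/[W^p]$.
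\item Every element of type $\lambda$ and weight less than $\omega_p(\lambda)$ lies in $[W^p]$. Some element of type $\lambda$ and weight $\omega_p(\lambda)$ does not.
\item For $\mu\neq\emptyset$, the least integer $e(\mu)$ such that $W_\mu^{e(\mu)}\in[W]$ satisfies
$$\mu_1\leq e(\mu)\leq\frac{2(n-1)}{n}|\mu| .$$
If $\mu=(m)$ has one row, then $e(\mu)=m$.
\end{enumerate}
\end{thm}

For $n=2$, the monomial \eqref{eqn:standard} is reduced exactly when both rows of $\mu^s$ grow at every step, and $\omega_1(\lambda)=\lambda_2(\lambda_1+2)$. In this case $R/[W]$ is dual to a space of quasi-invariants of symmetric groups, and the value of $\omega_1(\lambda)$ can also be deduced from the Hilbert series of Felder and Veselov \cite{FV}. For $n=3$ and $\lambda=(d,d,d)$, the numbers $g_s+s$ are $2,4,5,7,8,10,\dots$. Parts (1)--(3) answer Ritt's question for the Wronskian in the same form as Theorem \ref{thm:levi}. We do not determine $e(\mu)$ exactly for general $\mu$, and we do not treat the other expressions on Ritt's list, such as the Jacobian.

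The proof starts from the fact that $\theta_k$ is a linear combination, with nonzero coefficients, of all the $W_\mu$ with $|\mu|=k$. We then use Garsia's method of descent monomials, which gives a basis of the Stanley--Reisner ring of a distributive lattice over the ring generated by such rank sums \cite{G}. The passage from Stanley--Reisner rings to rings with a straightening law is due to Baclawski \cite{B} and to De Concini, Eisenbud and Procesi \cite{DEP}. In our situation the lattice is infinite and the smaller minors do not occur in the $\theta_k$, so we give the argument in full.

In Section \ref{sec:standard}, we encode the standard monomials by lattice words. In Section \ref{sec:basis}, we prove parts (1) and (2) of Theorem \ref{thm:main}. In Section \ref{sec:application}, we deduce parts (3) and (4). The lower bound in (4) combines (3) with a vanishing theorem for Koszul modules from \cite{AFPRW}. The proof of the combinatorial Lemma \ref{lem:minimum} is postponed to Section \ref{sec:minimum}.

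\section{Standard monomials}\label{sec:standard}

\subsection{The derivatives of $W$}
The map
$$R\to R[[t]],\qquad f\mapsto f(t)=\sum_{k\geq0}\frac{\partial^kf}{k!}\,t^k$$
is a ring homomorphism which turns $\partial$ into $d/dt$. In particular, $y_i(t)=\sum_a y_i^{(a)}t^a$, and $W(t)=\sum_k\theta_kt^k$ is a constant multiple of the Wronskian of the series $y_1(t),\dots,y_n(t)$.

\begin{lemma}\label{lem:theta}
There are positive integers $c_\mu$ such that $\theta_k=\sum_{|\mu|=k}c_\mu W_\mu$.
\end{lemma}

\begin{proof}
We have $y_i^{(j)}(t)=\sum_a\binom aj y_i^{(a)}t^{a-j}$. By the Cauchy--Binet formula, $W(t)=\sum_\mu c_\mu W_\mu t^{|\mu|}$, where
$$c_\mu=\det\left(\binom{a_i}{j-1}\right)_{i,j}=\prod_{i<j}\frac{a_j-a_i}{j-i},\qquad a_i=\mu_{n+1-i}+i-1 .\qedhere$$
\end{proof}

\subsection{Ordering}
A {\it profile} is a function $\tau:\Zplus\to\Zplus$ with finite support. The profile of a product of minors is the function whose value at $k$ is the number of factors $W_\mu$ with $|\mu|=k$. We write $\sigma\prec\tau$ if $\sigma\neq\tau$, and $\sigma(k)>\tau(k)$ for the least $k$ at which they differ. This is a total order. It is compatible with addition, and the zero profile is its largest element.

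\subsection{Straightening relations}
We use the straightening law in the following form (Chapter 4 of \cite{BV}). If $A$ and $B$ are incomparable minors, then every standard monomial in the expansion of $AB$ has a factor $C$ with $C<A$ and $C<B$. Since minors are homogeneous for both degree and weight, so is this expansion. Only finitely many variables occur in a given weight, so it does not matter that our matrix is infinite.

\begin{lemma}\label{lem:straighten}
Let $P$ be a product of minors with profile $\tau$. If some factor $W_\mu$ of $P$ is incomparable with another factor, then $P$ is a linear combination of standard monomials with profiles $\sigma\prec\tau$.
\end{lemma}

\begin{proof}
Consider the step which replaces a pair $AB$ of incomparable factors by a standard monomial $M$ in its expansion. Any sequence of these steps terminates. To see this, extend the order on minors to a total order. Each step increases the multiplicity of the least minor whose multiplicity changes, and there are finitely many products of minors of a given degree and weight.

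If neither $A$ nor $B$ has size $n$, then $AB$ has the zero profile, so the step does not increase the profile. Otherwise, the factor $C$ of $M$ with $C<A$ and $C<B$ is some $W_\nu$, and $|\nu|$ is smaller than every element in the support of the profile of $AB$. In this case the step strictly decreases the profile. By hypothesis, we can begin straightening $P$ with a step of the second kind.
\end{proof}

\subsection{Lattice words}
Let $w=w_1w_2\cdots$ be an infinite word in the letters $1,\dots,n$. For $k\geq0$, let $w[k]\in\Zplus^n$ be the vector whose $j$-th entry is the number of occurrences of $j$ among $w_1,\dots,w_k$. We call $w$ a {\it lattice word} if every $w[k]$ is a partition, and $w_k=1$ for all large $k$. Its descent set
$$\Des(w)=\{k\geq1|\ w_k>w_{k+1}\}$$
is finite, and all letters after the last descent are equal to $1$. We say that $w$ is {\it compatible} with a tail $T$ if $W_{w[k]}T$ is standard for all $k$.

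Let $\mathcal E$ be the set of triples $(\tau,w,T)$, where $\tau$ is a profile, $T$ is a tail, and $w$ is a lattice word compatible with $T$ such that $\Des(w)\subseteq\supp\tau$. For such a triple, let
$$M(\tau,w,T)=T\prod_{k\geq0}W_{w[k]}^{\tau(k)} .$$
We denote by $\delta_w$ the characteristic function of $\Des(w)$.

\begin{lemma}\label{lem:words}
The map $(\tau,w,T)\mapsto M(\tau,w,T)$ is a bijection from $\mathcal E$ to the set of standard monomials. The monomial $M(\tau,w,T)$ is reduced if and only if $\tau=\delta_w$.
\end{lemma}

\begin{proof}
Clearly $M(\tau,w,T)$ is standard. Conversely, a standard monomial \eqref{eqn:standard} determines $\tau$, $T$, and the partitions $w[k]$ for $k\in\supp\tau$. The condition $\Des(w)\subseteq\supp\tau$ leaves one candidate for $w$. For $s=1,\dots,d$, we must list the row indices of the boxes of $\mu^s/\mu^{s-1}$ in weakly increasing order, and then continue with $1,1,\dots$.

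Adding the boxes of a skew shape row by row, starting from the top, gives a partition at each stage. Hence this $w$ is a lattice word. If $T\neq1$ and its least factor is $(u_1,\dots,u_r|a_1,\dots,a_r)$, then $W_\mu T$ is standard if and only if
$$\mu_{n+1-i}+i-1\leq a_i\qquad\text{for } 1\leq i\leq r.$$
This condition holds for $\mu^d$ and for all its subpartitions. It does not involve $\mu_1$, because $r<n$. Therefore $w$ is compatible with $T$, which proves the first statement.

The partitions $\mu^0,\dots,\mu^d$ are distinct if and only if $\tau(0)=0$ and $\tau(k)\leq1$ for all $k$. In that case, for $k=|\mu^s|$ we have $w_k=b_s$ and $w_{k+1}=t_{s+1}$. This proves the second statement.
\end{proof}

\section{A canonical basis}\label{sec:basis}

For $(\tau,w,T)\in\mathcal E$, let
$$N(\tau,w,T)=M(\delta_w,w,T)\prod_{k\geq0}\theta_k^{\,\tau(k)-\delta_w(k)} .$$
By Lemma \ref{lem:words}, each pair consisting of a reduced standard monomial and a formal monomial in the $\theta_k$ occurs here exactly once. The elements $N(\tau,w,T)$ and $M(\tau,w,T)$ have the same degree and the same weight. We will show that the matrix relating these two families is triangular. Words are ordered lexicographically.

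\begin{lemma}\label{lem:leading}
There is a positive integer $c$ such that $N(\tau,w,T)-cM(\tau,w,T)$ is a linear combination of
\begin{enumerate}
\item standard monomials with profiles $\sigma\prec\tau$, and
\item standard monomials $M(\tau,w',T)$ with $w'>w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Expand each $\theta_k$ by Lemma \ref{lem:theta}. This writes $N(\tau,w,T)$ as a combination, with positive integer coefficients, of products of minors. Each product has profile $\tau$ and consists of $T$ and some generalized Wronskians. If it is not standard, then one of these generalized Wronskians is incomparable with another factor, since $T$ is standard. By Lemma \ref{lem:straighten}, such a product contributes only terms of the first kind.

The standard products are of the form $M(\tau,w',T)$, and $M(\tau,w,T)$ is one of them. For each $k\in\Des(w)$ they contain the factor $W_{w[k]}$, so
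\begin{equation}\label{eqn:agree}
w'[k]=w[k]\qquad\text{for all } k\in\Des(w).
\end{equation}
Suppose that $w'\neq w$, and let $l$ be the first position where they differ. If $w$ has no descent $k\geq l$, then $w_l=1<w'_l$. Otherwise, let $k$ be the least such descent. By \eqref{eqn:agree}, $w'_l\cdots w'_k$ is a rearrangement of the weakly increasing word $w_l\cdots w_k$, so again $w'_l>w_l$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (1) and (2)]
Fix a degree and a weight. The corresponding component of $R$ is finite-dimensional, and the $M(\tau,w,T)$ which lie in it form a basis. Order the triples first by $\tau$ and then by decreasing $w$, breaking ties arbitrarily. By Lemma \ref{lem:leading}, the matrix expressing the $N(\tau,w,T)$ in this basis is triangular, with nonzero diagonal entries. Hence the $N(\tau,w,T)$ form a $K$-basis of $R$. Since $1$ is a reduced standard monomial, this gives both assertions of (1).

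In particular, $S=K[\theta_0,\theta_1,\dots]$ is isomorphic to $K\{y\}$ as a differential ring, with $\theta_k$ corresponding to $y^{(k)}$. The ideal $[W^p]$ of $R$ is generated by the ideal of $S$ which corresponds to $[y^p]$. Since $R$ is free over $S$, part (2) follows from Theorem \ref{thm:levi}.
\end{proof}

The proof gives a finite procedure for writing any $f\in R$ as $\sum_M f_M M$, with $M$ reduced and $f_M\in S$. Then $f\in[W]$ if and only if no $f_M$ has a constant term. For example, let $n=2$ and $P_{kl}=(1,2|k,l)$. Then $\theta_0=P_{01}$, $\theta_1=2P_{02}$, and $\theta_2=3P_{03}+P_{12}$. The minor $P_{12}$ is reduced, so it is not in $[W]$. On the other hand,
$$P_{12}^2=3\theta_0P_{23}-\tfrac32\theta_1P_{13}+\theta_2P_{12}.$$

\section{Application}\label{sec:application}

\subsection{The weight criterion}
A standard monomial is recorded by a pair $(U,Q)$ of semistandard tableaux of the same shape. If its $s$-th factor in increasing order is $(u_1,\dots,u_r|a_1,\dots,a_r)$, then the $s$-th columns of $U$ and $Q$ are $u_1,\dots,u_r$ and $a_1,\dots,a_r$. Every pair of the same shape with entries in $\{1,\dots,n\}$ and $\Zplus$, respectively, occurs once.

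The degree of the monomial in $y_i$ is the number of entries $i$ in $U$, and its weight is the sum $|Q|$ of the entries of $Q$. Whether the monomial is reduced depends only on $Q$, and in that case we call $Q$ reduced. The next lemma is proved in Section \ref{sec:minimum}.

\begin{lemma}\label{lem:minimum}
The minimum of $|Q|$ over all reduced tableaux of shape $\lambda$ is
$$\sum_{i=1}^n(i-1)\lambda_i+\sum_{s=1}^{\lambda_n}(g_s+s).$$
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main} (3)]
Let $x_i$ record the degree in $y_i$, and let $q$ record the weight. Summing over $U$ in the basis of part (2), we find that the character of $R/[W^p]$ is
$$\Big(\sum_{\nu}\sum_{Q}s_\nu(x_1,\dots,x_n)\,q^{|Q|}\Big)\Big(\sum_{(k_1,\dots,k_j)}(x_1\cdots x_n)^j\,q^{\,j\binom n2+k_1+\cdots+k_j}\Big).$$
Here $s_\nu$ is the Schur polynomial, and $Q$ runs over the reduced tableaux of shape $\nu$. The sequences $(k_1,\dots,k_j)$ satisfy \eqref{eqn:levi}, and only the empty sequence occurs if $p=1$. We have $(x_1\cdots x_n)^js_\nu=s_{\nu+(j^n)}$. Thus the representation with highest weight $\lambda$ arises from the terms with $\nu=\lambda-(j^n)$, where $0\leq j\leq\lambda_n$.

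The numbers \eqref{eqn:g} are the same for $\nu$ and $\lambda$, and
$$\sum_i(i-1)\nu_i+j\binom n2=\sum_i(i-1)\lambda_i.$$
By Lemma \ref{lem:minimum} and Theorem \ref{thm:levi}, the least weight which occurs for a given $j$ is
$$\sum_{i=1}^n(i-1)\lambda_i+\sum_{s=1}^{\lambda_n-j}(g_s+s)+\sum_{i=0}^{j-1}2\Big\lfloor\frac i{p-1}\Big\rfloor .$$
The terms in each of the last two sums are weakly increasing, so the minimum over $j$ is $\omega_p(\lambda)$. Finally, the components of $R$ of fixed degree and weight are completely reducible. Hence the elements of $R$ of a given type and weight map onto those of $R/[W^p]$, and the claim follows.
\end{proof}

\subsection{Upper bounds for $e(\mu)$}\label{sub:upper}
The element $W_\mu^d$ has type $(d^n)$ and weight $d\binom n2+d|\mu|$. The numbers $g_s$ are positive integers, and no value occurs more than $n-1$ times. Hence $g_s\geq s/(n-1)$, and
$$\omega_1\big((d^n)\big)\geq d\binom n2+\frac n{n-1}\cdot\frac{d(d+1)}2 .$$
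By part (3), $W_\mu^d\in[W]$ whenever $d\geq1$ and $d+1>2(n-1)|\mu|/n$. For $\mu\neq\emptyset$, we may take $d=\lfloor2(n-1)|\mu|/n\rfloor$.

Now let $\mu=(m)$ with $m\geq1$. By expansion along the last column, $W_{(m)}$ lies in the ideal generated by the minors $(u_1,\dots,u_{n-1}|0,\dots,n-2)$. These span a copy of $\bigwedge^{n-1}K^n$, whose symmetric powers are irreducible. So the product of $W_{(m)}$ with any $m-1$ of these minors has type $\lambda=(m^{n-1},1)$. Its weight is $\sum_i(i-1)\lambda_i+m$. For this $\lambda$ we have $g_1=m$, so this weight is $\omega_1(\lambda)-1$, and the product lies in $[W]$. It follows that $W_{(m)}^m\in[W]$.

\begin{cor}
The radical of $[W]$ is the ideal $\mathfrak p$ generated by all $W_\mu$. The least weight of a homogeneous element of $\mathfrak p^d$ which is not in $[W]$ is $\omega_1((d^n))$. In particular, $[W]$ contains no power of its radical.
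\end{cor}

\begin{proof}
By Lemma \ref{lem:theta} and the bound above, $[W]\subseteq\mathfrak p\subseteq\sqrt{[W]}$. The ideal of maximal minors of a generic matrix is prime \cite{BV}, so $\mathfrak p=\sqrt{[W]}$. The ideal $\mathfrak p^d$ is generated by the products of $d$ generalized Wronskians, which have type $(d^n)$. Those of weight less than $\omega_1((d^n))$ lie in $[W]$ by part (3). By Lemma \ref{lem:minimum}, there is a reduced one of weight $\omega_1((d^n))$.
\end{proof}

\subsection{The case $n=2$}
For the next two statements we take $n=2$. We write $y,z$ for $y_1,y_2$, and $P_{kl}=y^{(k)}z^{(l)}-y^{(l)}z^{(k)}$. Fix $d\geq1$, and let $\mathfrak a$ be the ideal generated by the $y^{(i)}$ and $z^{(i)}$ with $i\geq d+2$. The following lemma is a case of the vanishing theorem of Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW}. We include a short proof.

\begin{lemma}\label{lem:koszul}
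For $1\leq j\leq d$, every element of type $(d,j)$ lies in $[W]+\mathfrak a$.
\end{lemma}

\begin{proof}
The ideal $[W]+\mathfrak a$ is $GL_2(K)$-stable, so it is enough to treat the highest weight vectors. By the standard monomial basis, these are spanned by products of $j$ minors $P_{kl}$ and $d-j$ variables $y^{(i)}$. Each $P_{kl}$ lies in the ideal generated by the $y^{(i)}$. It therefore suffices to show that
\begin{equation}\label{eqn:koszul}
P_{kl}\,y^{(i_1)}\cdots y^{(i_{d-1})}\in[W]+\mathfrak a .
\end{equation}

We work modulo $\mathfrak a$. On $\mathbb P^{d+1}$ with coordinates $y^{(0)},\dots,y^{(d+1)}$, let $F$ be the kernel of the map $\cO(1)^{\oplus(d+2)}\to\cO(2)$ given by the coordinates. It has rank $d+1$ and determinant $\cO(d)$. The sections of $F(r)$ are the polynomials which are linear in $z$, have degree $r+1$ in $y$, and vanish for $z=y$. Thus $\theta_0,\dots,\theta_{2d}$ define a map $G=\cO^{\oplus(2d+1)}\to F$. This map is surjective, since for a nonzero polynomial $y(t)$, the polynomials $z(t)$ with $yz'-y'z=0$ are its scalar multiples.

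Consequently, the Buchsbaum--Rim complex (Appendix A2.6 of \cite{E})
$$0\to C_{d-1}\to\cdots\to C_0\to G\to F\to0,\qquad C_i=\textstyle\bigwedge^{d+2+i}G\otimes S^iF^*\otimes\cO(-d),$$
is exact. The bundle $F^*$ is the cokernel of $\cO(-2)\to\cO(-1)^{\oplus(d+2)}$. Hence $C_i(d-1)$ is the cokernel of an injective map from a sum of copies of $\cO(-i-2)$ to a sum of copies of $\cO(-i-1)$. For $0\leq i\leq d-1$, these line bundles have no cohomology on $\mathbb P^{d+1}$. It follows that $H^0(G(d-1))\to H^0(F(d-1))$ is bijective, which proves \eqref{eqn:koszul}.
\end{proof}

\begin{prop}\label{prop:two}
For $n=2$, we have $P_{0,d+2}^{\,d}\notin[W]$.
\end{prop}

\begin{proof}
Let $b=d+2$, and let $V_i$ be the span of $y^{(i)}$ and $z^{(i)}$. For $0\leq j\leq d$, let $E_j$ be the component of $R/[W]$ of type $(d,j)$ and weight $jb$. Since $\omega_1((d,j))=jb$, part (3) shows that $E_j\neq0$.

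Let $j\geq1$. By Lemma \ref{lem:koszul} and the Pieri rule, $E_j$ is contained in a sum of spaces $V_iE$ with $i\geq b$. Here $E$ is a component of $R/[W]$ of weight $jb-i$, whose type is $(d,j-1)$ or, if $j<d$, possibly $(d-1,j)$. We have
$$jb-i\leq(j-1)b=\omega_1\big((d,j-1)\big),\qquad (j-1)b<j(d+1),$$
and $j(d+1)=\omega_1((d-1,j))$ if $j<d$. By part (3), only the term with $i=b$ and $E=E_{j-1}$ can be nonzero. Hence $E_j\subseteq V_bE_{j-1}$.

Since $E_0$ has weight zero, it follows that $E_d$ lies in the image of the subring generated by $V_0$ and $V_b$. The elements of type $(d,d)$ in this subring are the scalar multiples of $P_{0b}^d$. So the image of $P_{0b}^d$ spans $E_d$, and it is nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (4)]
We return to general $n$. In view of Section \ref{sub:upper}, it remains to show that $e(\mu)\geq m$, where $m=\mu_1$. Suppose that $W_\mu^e\in[W]$.

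We first reduce to the case $\mu=(m)$. Let $a=m+n-1$, and let $D$ be the derivation of $R$ with $Dy_i^{(0)}=0$ and $Dy_i^{(k)}=(k-a)y_i^{(k-1)}$ for $k\geq1$. Applying $D$ to the coefficients of a series, we have $Dy_i(t)=t^2y_i'(t)+(1-a)t\,y_i(t)$. Differentiating the Wronskian column by column gives
$$DW(t)=t^2W'(t)+n(n-a)\,t\,W(t).$$
Hence $D$ preserves $[W]$.

The derivation $D$ sends $(1,\dots,n|a_1,\dots,a_n)$ to the sum of the minors obtained by lowering one index $a_i$ by $1$, with coefficients $a_i-a$. When $a_n=a$, this coefficient is zero for $i=n$ and negative for $i<n$. So for $r=|\mu|-m$, we have $D^rW_\mu=cW_{(m)}$ with $c\neq0$, and $D^{r+1}W_\mu=0$. By the Leibniz rule, $D^{re}(W_\mu^e)$ is a nonzero multiple of $W_{(m)}^e$. Thus $W_{(m)}^e\in[W]$.

Next, define a $K$-algebra homomorphism $\pi:R\to K\{y,z\}$ by its effect on the series $y_i(t)$. It sends $y_i(t)$ to $t^{i-1}$ for $i\leq n-2$. It sends $y_{n-1}(t)$ and $y_n(t)$ to the $(n-2)$-fold antiderivatives of $y(t)$ and $z(t)$ which are divisible by $t^{n-2}$. Then $\pi$ sends $W(t)$ to a constant multiple of $y(t)z'(t)-y'(t)z(t)$, so it maps $[W]$ into $[P_{01}]$. It also sends $W_{(m)}$ to a nonzero multiple of $P_{0,m+1}$. Hence $P_{0,m+1}^{\,e}\in[P_{01}]$. If $m\geq2$, Proposition \ref{prop:two} with $d=m-1$ gives $e\geq m$. If $m=1$, this holds because $1\notin[W]$.
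\end{proof}

\section{Proof of Lemma \ref{lem:minimum}}\label{sec:minimum}

Let $d=\lambda_n$, and let $\ell_j=\lambda_{n+1-j}-d$, so that $0=\ell_1\leq\ell_2\leq\cdots\leq\ell_n$. Let $Q$ be a reduced tableau of shape $\lambda$ whose first $d$ columns correspond to $\mu^1,\dots,\mu^d$. The entry of $Q$ in row $i$ and column $s\leq d$ is $\mu^s_{n+1-i}+i-1$. The remaining entries of row $i$ are at least $\mu^d_{n+1-i}+i-1$. Therefore
$$|Q|\geq\sum_{i=1}^n(i-1)\lambda_i+\sum_{s=1}^d|\mu^s|+\sum_{j=1}^n\ell_j\mu^d_j .$$
For given $\mu^1,\dots,\mu^d$, equality is attained by giving the remaining entries their least values. By Lemma \ref{lem:words}, we must therefore show that the minimum of
$$\Phi(w)=k_1+\cdots+k_d+\sum_{j=1}^n\ell_j\,w[k_d]_j,$$
over the lattice words $w$ with exactly $d$ descents $k_1<\cdots<k_d$, is $\sum_{s=1}^d(g_s+s)$. We may assume that $d\geq1$.

Let $(j,c)$ denote the box in row $j$ and column $c$. For $2\leq j\leq n$ and $c\geq1$, define its cost to be
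$$\gamma(j,c)=j+c-2+\ell_j .$$
Putting $i=n+1-j$, we see that the costs are the numbers \eqref{eqn:g}, with the same multiplicities.

\subsection{The lower bound}
Let $(j_s,c_s)$ be the box which is added to $w[k_s-1]$ to obtain $w[k_s]$. Since $k_s$ is a descent, $j_s\geq2$. The $j_s+c_s-1$ boxes
$$(1,1),\ (2,1),\dots,(j_s,1),\ (j_s,2),\dots,(j_s,c_s)$$
are added in this order, at positions $l_1<\cdots<l_{j_s+c_s-1}=k_s$. We have $w_{l_i}\leq w_{l_{i+1}}$, so each interval $l_i\leq k<l_{i+1}$ contains a position which is not a descent. Among $1,\dots,k_s-1$ there are also $s-1$ descents. Hence
\begin{equation}\label{eqn:position}
k_s\geq s+j_s+c_s-2 .
\end{equation}
The boxes $(j_s,c_s)$ are distinct and lie in $w[k_d]$, so
\begin{equation}\label{eqn:tail}
\sum_{j=1}^n\ell_j\,w[k_d]_j\geq\sum_{s=1}^d\ell_{j_s}.
\end{equation}
Adding these inequalities gives
$$\Phi(w)\geq\sum_{s=1}^d\big(s+\gamma(j_s,c_s)\big)\geq\sum_{s=1}^d(s+g_s).$$

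\subsection{A word attaining the bound}
Order the boxes in rows $2,\dots,n$ by cost, and break ties in favor of the smaller row index. Let $\Sigma$ consist of the first $d$ boxes, so that their costs are $g_1,\dots,g_d$. If $(j,c)\in\Sigma$, then $(j,c-1)\in\Sigma$ when $c\geq2$, and $(j-1,c+1)\in\Sigma$ when $j\geq3$. Let $\Sigma'$ be the union of $\Sigma$ with the entire infinite first row. Then $\Sigma'$ contains the left and upper neighbors of each of its boxes. Moreover, each antidiagonal $j+c=r$ with $r\geq2$ meets $\Sigma'$ in a set of consecutive rows starting with row $1$.

List the boxes of $\Sigma'$ by increasing $j+c$, and for fixed $j+c$ by decreasing $j$. Every box comes after its left and upper neighbors, so the row indices form a lattice word $w$. Each antidiagonal contributes a block $j,j-1,\dots,1$ to $w$. Hence the descents of $w$ are exactly the positions of the boxes of $\Sigma$.

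The $s$-th of these boxes $(j_s,c_s)$ is preceded by $s-1$ boxes of $\Sigma$ and by $j_s+c_s-2$ boxes of the first row. So \eqref{eqn:position} is an equality. The boxes of $w[k_d]$ below the first row are those of $\Sigma$, and $\ell_1=0$, so \eqref{eqn:tail} is also an equality. Therefore $\Phi(w)=\sum_{s=1}^d(s+g_s)$, which completes the proof of Lemma \ref{lem:minimum}. \qed

\end{document}
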